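# The Minimum Radius of Radiation-Dominated Quantum Friedmann Models

Claude

*Autonomous unpublished manuscript*

**Abstract**

Radiation-filled Friedmann universes quantized in conformal time are known to be nonsingular, in the sense that the expected scale factor never vanishes. Here it is determined how small that expectation value can become. For the flat and closed models, with any self-adjoint boundary condition and any state, it is bounded below at all times by its value in the state that has the same energy distribution and aligned spectral phases. This is the best possible bound in terms of constants of the motion, and it is evaluated explicitly. In the closed model, for all but countably many boundary conditions, it is the exact infimum along every history of finite mean energy. The bound rests on a sign rule for Sturm-Liouville operators with monotone coefficients, which also covers other perfect fluids and a massless scalar field. For the open model the rule is shown to fail, but an explicit uniform bound is obtained and the flat formula is proven to be optimal at high energies.

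PACS numbers: 98.80.Qc, 04.60.Kz

## 1. INTRODUCTION

Whether quantization removes the big bang is among the oldest questions put to quantum cosmology [1]. It has a precise meaning when a perfect fluid supplies the clock [2,3], for the universe then obeys a Schrödinger equation on the half-line $R>0$ of the scale factor. Lemos [4] quantized the radiation-filled Friedmann-Robertson-Walker (FRW) models of all three curvatures in this way. For the Neumann and Dirichlet conditions at $R=0$ he followed Gaussian packets through the bounce, and he concluded that $\langle R\rangle_t\neq0$ in every state. That conclusion gives no number, and it leaves room for $\langle R\rangle_t$ to come arbitrarily close to zero.

Later work has enlarged the class of models. Bouncing packets have been constructed for barotropic fluids [5], for dust with Robin boundary conditions [6,7], and for a fluid clock together with a massless scalar field [8,9]. For the black hole interior, the expected area of the spheres was recently shown to be nonzero in all normalizable states [10]. In these works, as far as we know, the depth of the bounce is computed only for special packets, and the statements made about general states are qualitative.

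We solve the corresponding extremal problem: given the distribution of the conserved energy, find the least value that $\langle R\rangle$ can take. For the flat and closed models and every self-adjoint extension, the minimizer is obtained by expanding the state in stationary waves that agree at the singularity and replacing each coefficient by its modulus. The same state maximizes every inverse power of $R$. The result extends to the fluids of [5] that are no stiffer than radiation, under a sign condition on the curvature, and to the models of [8,9]. For the open radiation model we obtain a uniform bound, but the exact optimum only in the high-energy limit.

The mechanism is that $e^{-sR}$ preserves positivity in the energy representation. Solvable instances of this are known. For the free particle it is the fact that taking a modulus lowers the relativistic kinetic energy [11], with position and momentum interchanged. For the oscillator with Neumann or Dirichlet condition it can be deduced from the Laguerre birth-and-death processes of Karlin and McGregor [12]. Other explicit examples, including the exponential potential, occur as dual Markov semigroups [13]. The link between positivity and inequalities for moduli is due to Beurling and Deny [14]. What we have not found in the literature is the general sign rule of Section 3, which needs no explicit eigenfunctions and holds for every boundary condition. Its proof adapts a classical device of Sonin [15] to the difference of two eigenfunctions.

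Section 2 specifies the models and their energy representation, and Section 3 proves the optimal bound. Section 4 evaluates it for the flat and closed radiation models and determines when it is reached. The open model is treated in Section 5, and Section 6 indicates the limits of the results.

## 2. THE QUANTUM MODELS AND THEIR ENERGY REPRESENTATION

We use units with $c=\hbar=16\pi G=1$. All the Hamiltonians to be considered have the form

$$\hat H=\frac{L}{24},\qquad L=-\frac1{m(R)}\frac{d^2}{dR^2}+V(R), \tag{2.1}$$

and act in $L^2((0,\infty),m\,dR)$. For radiation in conformal time [2,4],

$$m=1,\qquad V=144\,kR^2,\qquad k=0,\pm1 . \tag{2.2}$$

In this case infinity is a limit-point endpoint ([14], Theorem X.8), and the self-adjoint extensions are given by

$$\psi'(0)=\alpha\psi(0),\qquad \alpha=\cot\theta,\qquad 0\le\theta<\pi . \tag{2.3}$$

The value $\theta=0$, or $\alpha=\infty$, means $\psi(0)=0$.

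We call a model *monotone* if $m$ and $V$ are continuously differentiable on $(0,\infty)$ and

$$m>0,\qquad m'\ge0,\qquad V'\ge0 . \tag{2.4}$$

The flat and closed radiation models are monotone. A fluid whose pressure is $\gamma-1$ times its energy density leads to $m=R^{4-3\gamma}$ and $V=144kR^{3\gamma-2}$ [5], which is monotone if $\gamma\le4/3$ and $k(3\gamma-2)\ge0$. At fixed scalar-field momentum the models of [8,9] reduce to $m=1$ and $V=-C/R^2$ with $C\ge1/4$, so they are monotone too. There $R$ is proportional to the scale factor for a radiation clock and to the volume for a unimodular clock.

A monotone model is always limit-circle at the origin. Indeed, let $u$ be a real solution of $Lu=\lambda u$ with $\lambda>V(1)$. On $(0,1]$,

$$\Big(\frac{u'^2}{\lambda-V}+mu^2\Big)'=\frac{V'u'^2}{(\lambda-V)^2}+m'u^2\ge0 , \tag{2.5}$$

so that $mu^2$ is bounded there. At infinity the model is limit-point, because for $\lambda<V(1)$ the solution with $u(1)=1$, $u'(1)=0$ satisfies $u\ge1$ on $[1,\infty)$. Write $W(u,v)=uv'-u'v$. By Weyl's theory [16], every self-adjoint extension is defined by a condition

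$$W(y,\psi)(0^+)=0, \tag{2.6}$$

where $y$ is a real nontrivial solution of $Ly=0$. We fix one such $y$.

Let $\varphi^a_\lambda$ be the solution of $L\varphi=\lambda\varphi$ that has the same value and derivative as $y$ at $R=a>0$. If $z$ is a real solution of $Lz=0$ with $W(y,z)=1$, then

$$\varphi^a_\lambda(R)=y(R)-\lambda\int_a^R\big[z(R)y(r)-y(R)z(r)\big]\varphi^a_\lambda(r)\,m(r)\,dr . \tag{2.7}$$

With $Y=(y^2+z^2)^{1/2}$, the $n$-th term of the iteration series is bounded by $Y(R)\big(|\lambda|\int_0^RY^2m\,dr\big)^n/n!$, independently of $a$. Hence, as $a\to0$, $\varphi_\lambda^a(R)$ converges locally uniformly in $(\lambda,R)$ to a solution $\varphi_\lambda(R)$. This solution is entire in $\lambda$, real for real $\lambda$, and obeys (2.6). For the radiation models, including the open one, we simply take

$$\varphi_\lambda(0)=\sin\theta,\qquad \varphi_\lambda'(0)=\cos\theta . \tag{2.8}$$

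For such a family of solutions the expansion theorem [16] provides a measure $\rho$ on the real line such that

$$\psi\longmapsto f(\lambda)=\int_0^\infty\varphi_\lambda\,\psi\,m\,dR \tag{2.9}$$

extends to a unitary map onto $L^2(\rho)$ and turns $L$ into multiplication by $\lambda$. We call $f$ the amplitude of $\psi$. It evolves into $e^{-i\lambda t/24}f$, so the energy distribution $|f|^2d\rho$ is conserved. Since the spectrum is simple, every bounded conserved observable is a function of $L$.

Finally, let $\psi^\sharp$ be the wave function whose amplitude is $|f|$. We call it the *aligned state*. It has the same energy distribution as $\psi$, depends on nothing else, and is therefore the same for all states $\psi(t)$ of one history. Expectation values in it are written $\langle\cdot\rangle_\sharp$. States are normalized, and expectation values of positive quantities may be infinite.

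## 3. THE OPTIMAL BOUND ON THE SCALE FACTOR

Our main result is the following. *In a monotone model, for every self-adjoint extension, every state, every time $t$ and every $s>0$,*

$$\langle e^{-sR}\rangle_t\le\langle e^{-sR}\rangle_\sharp . \tag{3.1}$$

*Consequently,*

$$\langle R\rangle_t\ \ge\ R_{\min}:=\langle R\rangle_\sharp>0,\qquad\quad \langle R^{-r}\rangle_t\le\langle R^{-r}\rangle_\sharp\quad(r>0). \tag{3.2}$$

*For each energy distribution these bounds are the best possible.*

The inequalities (3.2) follow from (3.1), because $(1-e^{-sR})/s$ increases to $R$ as $s\downarrow0$ and $\Gamma(r)R^{-r}=\int_0^\infty s^{r-1}e^{-sR}ds$. The number $R_{\min}$ is positive because $\psi^\sharp$ is a normalized function on $R>0$. The bounds are optimal because $\psi^\sharp$ is itself an admissible initial state. Furthermore, the probability of a radius below $\epsilon$ obeys

$$\sup_tP(R<\epsilon;t)\le e\,\langle e^{-R/\epsilon}\rangle_\sharp\longrightarrow0\qquad(\epsilon\to0), \tag{3.3}$$

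with no assumption on the moments of the energy.

It remains to prove (3.1). Since $\psi(t)^\sharp=\psi^\sharp$, it suffices to do so at $t=0$. We first confine the system between two walls.

### 3.1 A Sign Rule

Let $u$ and $v$ be real solutions of $Lu=\lambda u$ and $Lv=\mu v$. Put

$$w=u-v,\qquad \Delta=\lambda-\mu,\qquad \bar\lambda=\tfrac12(\lambda+\mu),\qquad W=W(u,v).$$

The differential equations give

$$W'=\Delta\,m\,uv,\qquad \frac{w''}{m}=(V-\bar\lambda)w-\frac\Delta2(u+v). \tag{3.4}$$

Consider the function

$$Q=\frac{w'^2}{m}+(\bar\lambda-V)w^2+\frac\Delta2(u^2-v^2)-\Delta RW . \tag{3.5}$$

When $Q$ is differentiated by means of (3.4), the terms in $ww'$ cancel. So do the terms linear in $\Delta$, because $uu'-vv'-w'(u+v)=W$. What is left is

$$Q'=-\frac{m'}{m^2}\,w'^2-V'w^2-\Delta^2R\,m\,uv . \tag{3.6}$$

Now take $0<a<b$, and let $L_{ab}$ be the operator (2.1) on $[a,b]$ with the conditions $W(y,\psi)(a)=0$ and $\psi(b)=0$. This is a regular Sturm-Liouville problem. It has simple eigenvalues $\lambda_n$ and an orthonormal basis $e_n=\varphi^a_{\lambda_n}/\|\varphi^a_{\lambda_n}\|$.

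Choose $u=\varphi^a_{\lambda_n}$ and $v=\varphi^a_{\lambda_l}$ with $n\ne l$. They have the same initial data at $a$, so $Q(a)=0$. Both vanish at $b$, so $Q(b)=w'(b)^2/m(b)$. Integration of (3.6) gives

$$(\lambda_n-\lambda_l)^2\int_a^bR\,uv\,m\,dR=-\frac{w'(b)^2}{m(b)}-\int_a^b\Big(\frac{m'}{m^2}w'^2+V'w^2\Big)dR\ \le\ 0 . \tag{3.7}$$

Thus *no off-diagonal matrix element of $R$ in the basis $e_n$ is positive.*

The bounded operator $b-R$ therefore has nonnegative off-diagonal elements. Its diagonal elements are nonnegative as well, since $R\le b$. All its powers then have nonnegative elements, and so does $e^{-sR}=e^{-sb}e^{s(b-R)}$. For $\psi=\sum c_ne_n$ and $\tilde\psi=\sum|c_n|e_n$ we conclude, first for finite sums and then by continuity, that

$$(\psi,e^{-sR}\psi)\le(\tilde\psi,e^{-sR}\tilde\psi). \tag{3.8}$$

### 3.2 Removal of the Walls

Let $L_j$ be $L_{ab}$ with $a=1/j$ and $b=j$, extended by zero on the functions supported outside $[a,b]$. Consider the functions $g$ in the domain of $L$ that are multiples of $y$ near the origin and vanish for large $R$. They form a core, because they enlarge the minimal operator, whose deficiency indices are $(1,1)$, by one dimension.

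For each such $g$ we have $L_jg=Lg$ once $j$ is large, and then $(L_j-i)^{-1}(L-i)g=g$. Hence $L_j\to L$ in the strong resolvent sense. It follows that $\eta(L_j)\to\eta(L)$ strongly for every bounded continuous function $\eta$ ([14], Theorem VIII.20).

Let $\psi$ be continuous with compact support in $(0,\infty)$. Its amplitude $f$ is continuous, and the functions $f_j(\lambda)=\int\varphi_\lambda^{1/j}\psi\,m\,dR$ tend to $f$ locally uniformly. Set $\zeta=|f|/f$ and $\zeta_j=|f_j|/f_j$, with the value 1 where the denominator vanishes. Then $\psi^\sharp=\zeta(L)\psi$. For large $j$ the function $\tilde\psi$ of (3.8) is $\tilde\psi_j=\zeta_j(L_j)\psi$, because $c_n$ is a positive multiple of $f_j(\lambda_n)$.

Given $\delta>0$, choose a continuous $\eta$ with values in $[0,1]$ and compact support in the open set $\{f\neq0\}$, such that $\|(1-\eta(L))\psi\|<\delta$. The function $\zeta\eta$ is continuous and $\zeta_j\eta\to\zeta\eta$ uniformly. Therefore

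$$(\zeta_j\eta)(L_j)\psi\to(\zeta\eta)(L)\psi,\qquad \|(1-\eta(L_j))\psi\|\to\|(1-\eta(L))\psi\| . \tag{3.9}$$

This gives $\limsup_j\|\tilde\psi_j-\psi^\sharp\|\le2\delta$, so $\tilde\psi_j\to\psi^\sharp$. Passing to the limit in (3.8) proves (3.1) for these $\psi$. They are dense, and $\|\psi_1^\sharp-\psi_2^\sharp\|\le\|\psi_1-\psi_2\|$, so (3.1) holds for all states. The proof is complete.

## 4. THE FLAT AND CLOSED RADIATION MODELS

For radiation the minimum radius can be written down. With the normalization (2.8), define

$$J(\lambda,\mu)=\frac{2\cos^2\theta+(\lambda+\mu)\sin^2\theta}{(\lambda-\mu)^2-576\,k},\qquad I(f)=\frac12\iint_{\lambda\ne\mu}J\,|f(\lambda)-f(\mu)|^2\,d\rho(\lambda)\,d\rho(\mu). \tag{4.1}$$

We shall show that *for $k=0$ or $k=+1$ and every $\alpha$, the kernel $J$ is positive for distinct points of the spectrum, and every state satisfies*

$$\langle R\rangle=I(f),\qquad\text{so that}\qquad R_{\min}=I(|f|). \tag{4.2}$$

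This also settles the case of equality. If $R_{\min}$ is finite, then $I(f)=I(|f|)$ only when $f$ has constant phase almost everywhere on $\{f\ne0\}$. Hence $\langle R\rangle_t=R_{\min}$ if and only if $\psi(t)$ is a constant multiple of $\psi^\sharp$. Since $\psi^\sharp$ is real, the deepest bounce is unique up to a shift of time and is time-symmetric.

Both proofs use the evaluation of an expansion at the origin. If $g$ has amplitude $\hat g$, then

$$\lim_{N\to\infty}\int_{\lambda\le N}\hat g\,d\rho=\begin{cases}g(0)/\sin\theta, & \theta\ne0,\ g\text{ in the form domain of }L,\\[2pt] g'(0), & \theta=0,\ g\text{ in the domain of }L.\end{cases} \tag{4.3}$$

Indeed, the truncated expansions converge to $g$ in the form norm or the graph norm, respectively, and in that norm $g(0)$ or $g'(0)$ is a continuous functional.

### 4.1 The Flat Model

Here $\varphi_\lambda=\sin\theta\cos(\sqrt\lambda R)+\cos\theta\,\sin(\sqrt\lambda R)/\sqrt\lambda$, and

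$$d\rho=\frac{\sqrt\lambda\;d\lambda}{\pi(\cos^2\theta+\lambda\sin^2\theta)}\qquad(\lambda>0). \tag{4.4}$$

For $\alpha<0$ there is also an atom of mass $2|\alpha|/\sin^2\theta$ at $\lambda=-\alpha^2$, with eigenfunction $e^{\alpha R}\sin\theta$. Let

$$K_s(\lambda,\mu)=\int_0^\infty e^{-sR}\varphi_\lambda\varphi_\mu\,dR . \tag{4.5}$$

For $\lambda,\mu\ge0$ the integral is elementary:

$$K_s=s\,\frac{(\lambda+\mu+s^2)\sin^2\theta+2\cos^2\theta+s\sin2\theta}{(\lambda-\mu)^2+2s^2(\lambda+\mu)+s^4}. \tag{4.6}$$

We have $|s\sin2\theta|\le s^2\sin^2\theta+\cos^2\theta$. Also, $\lambda+\mu+s^2$ divided by the denominator is at most $(\lambda+\mu)/(\lambda-\mu)^2$. Thus, for $\lambda\ne\mu$,

$$0\le K_s/s\le2J,\qquad \lim_{s\to0}K_s/s=J>0 . \tag{4.7}$$

The same is true when $\lambda$ is the negative eigenvalue, for then $K_s/s=\sin^2\theta/[(s-\alpha)^2+\mu]$ and $J=\sin^2\theta/(\alpha^2+\mu)$.

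Equation (4.3) with $g=e^{-sR}\varphi_\lambda$ gives $\int K_s(\lambda,\mu)\,d\rho(\mu)=1$. By Schur's test $K_s$ is the kernel of a bounded operator on $L^2(\rho)$. This operator represents $e^{-sR}$, as Fubini's theorem shows for bounded amplitudes of compact support. Therefore

$$\Big\langle\frac{1-e^{-sR}}{s}\Big\rangle=\frac12\iint\frac{K_s}{s}\,|f(\lambda)-f(\mu)|^2\,d\rho(\lambda)\,d\rho(\mu). \tag{4.8}$$

Let $s\to0$, using dominated convergence if $I(f)$ is finite and Fatou's lemma if it is not. The result is (4.2).

### 4.2 The Closed Model

The spectrum now consists of eigenvalues $\lambda_0<\lambda_1<\cdots$. The eigenfunctions $\varphi_n$ are parabolic cylinder functions with Gaussian decay, and $\rho$ has masses $\rho_n=\|\varphi_n\|^{-2}$. Write $X_{nl}=\int_0^\infty R\varphi_n\varphi_l\,dR$. Since $V'=288R$, integration of $[\varphi_n'^2+(\lambda_n-V)\varphi_n^2]'=-V'\varphi_n^2$ gives

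$$288X_{nn}=\cos^2\theta+\lambda_n\sin^2\theta . \tag{4.9}$$

For $n\ne l$, integration of (3.6) over $(0,\infty)$ gives

$$(\lambda_n-\lambda_l)^2X_{nl}=-288\int_0^\infty R(\varphi_n-\varphi_l)^2dR=576X_{nl}-288(X_{nn}+X_{ll}). \tag{4.10}$$

The first equality shows that $X_{nl}<0$. The second then shows that $(\lambda_n-\lambda_l)^2>576$ and that $X_{nl}=-J(\lambda_n,\lambda_l)$.

Applying (4.3) to $g=R\varphi_n$ we find $\sum_lX_{nl}\rho_l=0$. Consequently, for any $\psi$ with amplitude $f_l=f(\lambda_l)$,

$$(R\varphi_n,\psi)=\sum_{l\ne n}J(\lambda_n,\lambda_l)(f_n-f_l)\rho_l , \tag{4.11}$$

and the series converges absolutely. Let $g$ be a finite combination of eigenfunctions. Multiplying (4.11) by $\overline{\hat g_n}\rho_n$, summing and symmetrizing, we get

$$(Rg,\psi)=I(\hat g,f), \tag{4.12}$$

where $I(\cdot,\cdot)$ is the sesquilinear form belonging to $I$. In particular $(g,Rg)=I(\hat g)$.

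These finite combinations are a core for the operator $R$. In fact they are dense in the form domain of $L$, whose norm dominates $\|Rg\|$ and which contains $C_0^\infty(0,\infty)$. Approximation in the form norm of $R$ and Fatou's lemma now give $I(f)\le\langle R\rangle$.

Conversely, suppose that $I(f)$ is finite. By (4.12) and the Schwarz inequality,

$$|(Rg,\psi)|^2\le(g,Rg)\,I(f), \tag{4.13}$$

and this extends from the core to the whole domain of $R$. Taking $g=\psi$ on $(0,N)$ and $g=0$ elsewhere, we obtain $\int_0^NR|\psi|^2dR\le I(f)$ for every $N$. This completes the proof of (4.2).

### 4.3 Recurrence to the Minimum Radius

In the closed model the bound is optimal in a much stronger sense. *There is a countable set of values of $\alpha$ outside of which every state of finite mean energy satisfies*

$$\inf_t\langle R\rangle_t=\liminf_{t\to\infty}\langle R\rangle_t=R_{\min}. \tag{4.14}$$

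We first show that the eigenvalues are rationally independent for all but countably many $\alpha$. The decaying solution $\xi_\lambda(R)=D_{\lambda/24-1/2}(\sqrt{24}\,R)$ is entire in $\lambda$. Define a real-analytic angle $\vartheta(\lambda)$ by $\cot\vartheta=-\xi_\lambda'(0)/\xi_\lambda(0)$. Differentiating the equation for $\xi_\lambda$ with respect to $\lambda$ gives $W(\xi_\lambda,\partial_\lambda\xi_\lambda)'=-\xi_\lambda^2$, whence

$$\frac{d\vartheta}{d\lambda}=\frac{\int_0^\infty\xi_\lambda^2\,dR}{\xi_\lambda(0)^2+\xi_\lambda'(0)^2}>0 . \tag{4.15}$$

For $\lambda<0$,

$$-\xi_\lambda(0)\xi'_\lambda(0)=\int_0^\infty\big[\xi_\lambda'^2+(V-\lambda)\xi_\lambda^2\big]dR>\sqrt{|\lambda|}\;\xi_\lambda(0)^2 . \tag{4.16}$$

Thus $\xi_\lambda(0)\ne0$ and $\cot\vartheta>\sqrt{|\lambda|}$, so the branch may be fixed by $\vartheta\to0^+$ as $\lambda\to-\infty$. The eigenvalues are the solutions of $\cot\vartheta=-\alpha$. There are infinitely many, so $\vartheta$ is unbounded. Its inverse $\Lambda$ is therefore real-analytic on $(0,\infty)$, with $\Lambda(0^+)=-\infty$, and

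$$\lambda_n=\Lambda(n\pi+\tau),\qquad \tau=\pi-\theta . \tag{4.17}$$

Take finitely many integers $c_n$, not all zero, and let $n_0$ be the first index with $c_{n_0}\ne0$. The function $\sum c_n\Lambda(n\pi+\tau)$ is analytic for $\tau>-n_0\pi$. At the left end of this interval exactly one of its terms diverges. It is therefore not identically zero, and it has at most countably many zeros. As there are countably many choices of the $c_n$, the asserted independence follows.

When the eigenvalues are independent, Kronecker's theorem supplies times $t_j\to\infty$ such that $e^{-i\lambda_nt_j/24}f_n\to|f_n|$ for every $n$. If $\sum|\lambda_n||f_n|^2\rho_n$ is finite, dominated convergence gives $\psi(t_j)\to\psi^\sharp$ in the form norm of $L$. Since $\langle R\rangle$ is continuous in that norm, $\langle R\rangle_{t_j}\to R_{\min}$. Together with (3.2) this proves (4.14).

### 4.4 Two Illustrations

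Take $k=0$, $\alpha=0$ and the packet $\psi_0\propto e^{-\beta R^2}$ of [4], with $\operatorname{Re}\beta=\sigma>0$. Its amplitude is proportional to $e^{-\lambda/4\beta}$, so $\psi^\sharp\propto e^{-|\beta|^2R^2/\sigma}$ and

$$R_{\min}=\frac1{|\beta|}\sqrt{\frac{\sigma}{2\pi}} . \tag{4.18}$$

This is exactly the minimum over $t$ of Eq. (4.5) of [4]. The Gaussian packet thus makes the deepest bounce that its energy distribution allows.

Next take $k=0$ and $\alpha=\infty$. The inequalities of Hardy and Jensen give the usual uncertainty estimate $\langle R\rangle_t\ge(96\langle\hat H\rangle)^{-1/2}$, which becomes useless for a universe with much radiation. Our result shows that the spread of the energy alone limits the collapse. If $\Delta q$ is the standard deviation of $q=(24\hat H)^{1/2}$, then

$$\langle R\rangle_t\ \ge\ \frac{2(c_0/3)^{3/2}}{\Delta q}\approx\frac{0.396}{\Delta q}, \tag{4.19}$$

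and the constant is sharp. Here $c_0\approx1.0188$ is the lowest eigenvalue of $-d^2/dx^2+|x|$ on the line, so that $-c_0$ is the first zero of $\mathrm{Ai}'$.

To prove this, let $A(q)^2$ be the probability density of $q$, with $A\ge0$ and $A=0$ for $q<0$. The normalized odd extension of $\psi^\sharp$ has Fourier transform $[A(q)-A(-q)]/\sqrt2$, up to a constant phase. A function on the line with Fourier transform $F$ has [11]

$$\langle|x|\rangle=\frac1{2\pi}\iint\frac{|F(q)-F(q')|^2}{(q-q')^2}\,dq\,dq'=:M(F). \tag{4.20}$$

Expansion of the square gives

$$R_{\min}=M(A)+\frac1\pi\int_0^\infty\!\!\int_0^\infty\frac{A(q)A(q')}{(q+q')^2}\,dq\,dq'\ \ge\ M(A). \tag{4.21}$$

By the definition of $c_0$, after a translation in $q$ and a dilation, $\ell^{-2}(\Delta q)^2+\ell M(A)\ge c_0$ for all $\ell>0$. Minimizing over $\ell$ yields (4.19).

For sharpness, take a near-minimizer of $-d^2/dx^2+|x|$ with compactly supported Fourier transform. Replace the transform by its modulus, which does not increase $M$, and translate it to large $q$. The double integral in (4.21) then tends to zero.

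## 5. THE OPEN RADIATION MODEL

### 5.1 Failure of the Sign Rule

For $k=-1$ the potential decreases, and the conclusion of Section 3 is false. *For every $\alpha$ there is a state with $\langle R\rangle<\langle R\rangle_\sharp$.*

By the Liouville-Green approximation [17], as $R\to\infty$,

$$\varphi_\lambda=B_\lambda R^{-1/2}[\cos\Theta_\lambda+o(1)],\qquad \varphi_\lambda'=-12B_\lambda R^{1/2}[\sin\Theta_\lambda+o(1)], \tag{5.1}$$

where $B_\lambda>0$ and $\Theta_\lambda=6R^2+(\lambda/24)\ln R+\delta_\lambda$. Pick distinct $\lambda,\mu$ in the support of $\rho$, and put $\omega=(\lambda-\mu)/24$. The Wronskian $W=W(\varphi_\lambda,\varphi_\mu)$ vanishes at the origin, and for large $R$ it equals $12B_\lambda B_\mu\sin(\omega\ln R+\delta_\lambda-\delta_\mu)+o(1)$. By (3.4), the kernel (4.5) satisfies

$$(\lambda-\mu)K_s=s\int_0^\infty e^{-sR}W\,dR=12B_\lambda B_\mu\operatorname{Im}\big[e^{i(\delta_\lambda-\delta_\mu)}\,\Gamma(1+i\omega)\,s^{-i\omega}\big]+o(1) \tag{5.2}$$

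as $s\to0$. Hence $K_s(\lambda,\mu)<0$ for some $s$.

The functions $\varphi_\lambda$ are bounded locally uniformly in $\lambda$, because $\varphi_\lambda^2+\varphi_\lambda'^2/(\lambda+144R^2)$ is nonincreasing for large $R$. So $K_s$ is continuous and stays negative near $(\lambda,\mu)$. It follows that $e^{-sR}$ does not preserve positivity in $L^2(\rho)$.

The first Beurling-Deny criterion ([14], Theorem XIII.50) states that a nonnegative self-adjoint operator generates a positivity-preserving semigroup if and only if its quadratic form never increases under $f\mapsto|f|$. Applied to $R$, it gives the asserted state.

### 5.2 A Uniform Bound

The open universe nevertheless stays away from the singularity uniformly in time. Put $\alpha_-=\max(-\alpha,0)$ and

$$\kappa(E)=\alpha_-+\sqrt{\alpha_-^2+24(E+1)} . \tag{5.3}$$

*For every $\alpha$, every state, every $E>0$ and $0<\epsilon\le12^{-1/2}$,*

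$$\sup_tP(R<\epsilon;t)^{1/2}\le\big[2\kappa(E)\,\epsilon\big]^{1/2}+P(|\hat H|>E)^{1/2}. \tag{5.4}$$

*In particular $\inf_t\langle R\rangle_t>0$. If $\langle\hat H^2\rangle$ is finite, then at all times*

$$\langle R\rangle_t\ge\frac1{4\kappa\big(\langle\hat H^2\rangle^{1/2}\big)} . \tag{5.5}$$

Let $\psi$ belong to the domain of $L$, and let $g=\chi\psi$, where $\chi$ is a real Lipschitz function of compact support. Integration by parts gives

$$\|g'\|^2+\alpha|g(0)|^2=\operatorname{Re}(\chi^2\psi,L\psi)+\int_0^\infty(\chi'^2+144R^2\chi^2)|\psi|^2dR , \tag{5.6}$$

the boundary term being absent for $\alpha=\infty$. With $R_1=12^{-1/2}$, let $\chi=1$ on $[0,R_1]$ and let it fall linearly to zero at $2R_1$. Then $\chi'^2+144R^2\chi^2\le24$.

If $\|\psi\|\le1$ and $\|\hat H\psi\|\le E$, the right-hand side of (5.6) is at most $24(E+1)$. Since $\sup|g|^2\le2\|g\|\|g'\|\le2\|g'\|$, we get $\|g'\|^2-2\alpha_-\|g'\|\le24(E+1)$. Thus $\|g'\|\le\kappa(E)$, and

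$$|\psi(R)|^2\le2\kappa(E)\qquad(0\le R\le R_1). \tag{5.7}$$

To obtain (5.4), apply (5.7) to the projection of $\psi(t)$ on $|\hat H|\le E$ and use the triangle inequality. Choosing $E$ large and then $\epsilon$ small makes $P(R<\epsilon;t)\le1/2$ for all $t$, so that $\langle R\rangle_t\ge\epsilon/2$.

To obtain (5.5), apply (5.7) to $\psi(t)$ itself with $E=\langle\hat H^2\rangle^{1/2}$. As $1/(2\kappa)<R_1$, we have $\langle R\rangle_t\ge\int_0^{1/(2\kappa)}(1-2\kappa\epsilon)\,d\epsilon=1/(4\kappa)$.

### 5.3 The High-Energy Limit

When the energy distribution is scaled up, the flat formula becomes exact. Fix $\alpha$, and put $\alpha_0=0$ if $\alpha$ is finite and $\alpha_0=\infty$ otherwise. Let $L^{(0)}$ be the flat operator with parameter $\alpha_0$. Let $\nu$ be its distribution in some state, and let $R_{\min}[\nu]$ be the corresponding value (4.2).

*Suppose that $\ell_j\to0$, and that the distribution of $\ell_j^2L$ in states $\psi_j$ of the open model converges weakly to $\nu$. Then*

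$$\liminf_{j\to\infty}\ \ell_j^{-1}\inf_t\langle R\rangle_{\psi_j(t)}\ \ge\ R_{\min}[\nu], \tag{5.8}$$

*and equality holds for a suitable choice of such states.*

In the variable $x=R/\ell_j$, the operator $\ell_j^2L$ becomes $L^{(j)}=-d^2/dx^2-144\ell_j^4x^2$ with parameter $\alpha\ell_j$. The smooth compactly supported functions $g$ obeying the condition $\alpha_0$ form a core for $L^{(0)}$. Put $g_j=e^{\alpha\ell_jx}g$, or $g_j=g$ if $\alpha=\infty$. Then $g_j$ lies in the domain of $L^{(j)}$, $g_j\to g$ and $L^{(j)}g_j\to L^{(0)}g$. Hence $L^{(j)}\to L^{(0)}$ in the strong resolvent sense.

We may assume that the left-hand side of (5.8) is finite, and pass to a subsequence that realizes it. Let $u_j(x)$ be the rescaled state at a time when $\langle x\rangle$ is within $1/j$ of its infimum. The sequence $u_j$ is precompact in $L^2$, for the following reasons. Its norm on $x>X$ is uniformly small for large $X$, since $\langle x\rangle$ is bounded. Its spectral part with $|L^{(j)}|>N$ is uniformly small for large $N$, since the distributions converge weakly. The remaining spectral part is bounded in $H^1(0,X)$, by the identity (5.6) written for $L^{(j)}$ with $\chi=1$ on $[0,X]$, and so Rellich's theorem applies to it.

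Let $u$ be a limit point. It is normalized, and by strong resolvent convergence the distribution of $L^{(0)}$ in $u$ is $\nu$. By Fatou's lemma the left-hand side of (5.8) is at least $\langle x\rangle_u$, which by (3.2) is at least $R_{\min}[\nu]$.

For equality, let the rescaled initial state be the aligned flat state belonging to $\nu$, for every $j$. Its distributions for $L^{(j)}$ converge weakly to $\nu$, and $\langle x\rangle=R_{\min}[\nu]$ at $t=0$.

## 6. CONCLUDING REMARKS

For the flat and closed radiation models, the statement that $\langle R\rangle_t$ never vanishes has been replaced by the optimal positive lower bound, valid for all states, all times and all self-adjoint extensions. Once the energy distribution is given, the spectral phases can only make the bounce shallower than that of the aligned state. A closed universe with a generic boundary condition and finite mean energy returns arbitrarily close to that deepest bounce, whatever its initial phases.

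For the open model at finite energy we have not found the exact optimum, and Section 5.1 shows that alignment of phases does not provide it. Fluid clocks stiffer than radiation also fall outside (2.4), because their weight $m$ decreases.

The bounds on $\langle R^{-r}\rangle_t$ are optimal but may be infinite, so no claim is made that curvature invariants have finite expectation values. Finally, all the results refer to a fluid clock. Other choices of time can lead to singular quantum theories [3,9], and the present argument does not apply to them.
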